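\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\im}{{\mathrm i}}
\newcommand{\End}{\mathop{\mathsf{End}}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\ad}{\mathop{\mathsf{ad}}}
\newcommand{\tr}{\mathop{\mathsf{tr}}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\X}{\mathfrak X}
\newcommand{\K}{\mathfrak K}
\newcommand{\qA}{\boldsymbol{\mathcal A}}
\newcommand{\qB}{\boldsymbol{\mathcal B}}
\newcommand{\qE}{\boldsymbol{\mathcal E}}
\newcommand{\qh}{\boldsymbol h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
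\numberwithin{equation}{section}

\title{Bimodule Quantization of Hermitian Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bursztyn and Waldmann proved that a Hermitian vector bundle over a
Poisson manifold deforms uniquely into a right module over any Hermitian
star-product. We determine to what order this deformation can be made
two-sided. The semi-classical limit of a bimodule is a flat
contravariant connection, and for line bundles such connections are
known to be quantizable. In arbitrary rank we show that, for
star-products of Weyl type, every flat unitary contravariant connection
comes from a Hermitian bimodule modulo $\lambda^4$. For Kontsevich's
star-product it is quantizable to all orders over an open dense set.
The exponent $4$ is optimal: on a compact four-manifold we construct a
flat unitary contravariant connection which does not come from a
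bimodule modulo $\lambda^5$, for any choice of left and right
star-products.
\end{abstract}

\section{Introduction}

Deformation quantization \cite{BFFLS} replaces the functions on a
Poisson manifold $M$ by a star-product algebra, and such an algebra
exists for every $M$ \cite{Kon}. Bursztyn and Waldmann \cite{BW00}
showed that Hermitian vector bundles always follow this deformation:
the sections of $E\to M$ deform into a right module with an inner
product, uniquely up to isometric equivalence. Classically, however,
functions act on sections from both sides, and both actions are needed
to form tensor products or a differential calculus. The subject of this
paper is the two-sided version of their theorem.

To first order, the difference of the two actions is a contravariant
connection $D$ on $E$. If the same star-product acts on both sides, the
second order forces $D$ to be flat, so that $(E,D)$ is a \emph{Poisson
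vector bundle} \cite{RVW,Haw,BM}. Hawkins \cite{Haw} points out that
conditions of this kind leave open the possibility of higher
obstructions. For line bundles there are none, provided that the
star-product is well behaved, as Kontsevich's is \cite{BW04}; see also
\cite{BW02,BDW}. It is therefore natural to ask whether every Hermitian
Poisson vector bundle is the semi-classical limit of a bimodule. We show
that this is true through third order and false in fourth order.

The paper has three further sections. Section~\ref{PrelimSec} fixes the
terminology and sets up the obstruction theory. In
Section~\ref{ExistSec} we prove that, for star-products of Weyl type,
the modules of \cite{BW00} carry a Hermitian left action modulo
$\lambda^4$ in the direction of any flat unitary $D$
(Theorem~\ref{ThirdThm}). We then give two criteria for quantization to
all orders (Theorems~\ref{CohomThm} and~\ref{ScalarThm}). The second
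extends the result on line bundles, and it applies to every Hermitian
Poisson vector bundle over an open dense subset of $M$
(Corollary~\ref{DenseCor}). Section~\ref{ExampleSec} contains the main
result, Theorem~\ref{MainThm}: a Hermitian Poisson vector bundle with no
bimodule quantization modulo $\lambda^5$, even if one gives up the inner
product and allows two arbitrary star-products. The bundle encodes five
points of the Euclidean plane with integral mutual distances. A
quantization would move these points, with their distances, onto a
curved three-dimensional quadric, where they do not fit.

Several of our tools are borrowed. The obstruction theory is the usual
one, see \cite{GR,BW04}, and the use of deformed transition functions
follows \cite{BW02}. The equations behind the example are the
Nahm--Schmid equations \cite{BRR}, and their quantization is a formal
version of the discrete Nahm equations \cite{BA,MS}. Two results
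suggested that an obstruction might exist: Alm's exotic
$A_\infty$-structure on multivector fields \cite{Alm}, and Drinfeld's
observation that representations of a simple Lie algebra need not extend
to its Yangian \cite{Dri}. Neither is used in the proofs. The
obstructions of Willwacher \cite{Wil} and of Baranovsky and Huey
\cite{BH} concern one-sided modules, supported at a point or living in
the algebraic or holomorphic category.

Our counterexample concerns the pair $(E,D)$; its underlying bundle is
trivial. It is smooth but not real analytic, and it has rank $8$. We do
not determine the smallest possible rank, or whether an analytic example
exists.

\section{Algebraic preliminaries}\label{PrelimSec}

\subsection{Star-products and contravariant connections}

Let $(M,\pi)$ be a Poisson manifold, $\A=C^\infty(M,\C)$ and
$X_f=\{f,\cdot\}$. A \emph{star-product} is an associative product
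$f\star g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$ on $\A[[\lambda]]$ with unit
$1$, bidifferential $C_r$, and
$[f,g]_\star=\im\lambda\{f,g\}+O(\lambda^2)$. We write $\qA$ for the
resulting algebra. The product is \emph{Hermitian} if
$\overline{f\star g}=\bar g\star\bar f$, with $\lambda$ real. It is of
\emph{Weyl type} if $C_r(f,g)=(-1)^rC_r(g,f)$.

For a vector bundle $F$, let $\X^p(F)=\Gamma^\infty(\Lambda^pTM\otimes
F)$, viewed as skew multiderivations of $\A$. Every derivation
$\A\to\Gamma^\infty(F)$ lies in $\X^1(F)$. We use the
Hochschild--Kostant--Rosenberg theorem in the following form, see e.g.\
\cite{GR}.
\begin{itemize}
\item[(H)] A bidifferential Hochschild $2$-cocycle of $\A$ with values
in $\Gamma^\infty(F)$ is the sum of its skew part, which lies in
$\X^2(F)$, and the coboundary of a differential operator.
\end{itemize}

A \emph{contravariant connection} on $E$ is a linear map $f\mapsto D_f$
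into the operators on $\Gamma^\infty(E)$ such that
$D_{fg}=fD_g+gD_f$ and $D_f(gs)=\{f,g\}s+gD_fs$. It is \emph{flat} if
$[D_f,D_g]=D_{\{f,g\}}$. It is \emph{unitary} for a fiber metric $h_0$
if $\{f,h_0(s,s')\}=h_0(D_fs,s')+h_0(s,D_fs')$ for real $f$. A
\emph{Hermitian Poisson vector bundle} is a Hermitian vector bundle with
a flat unitary $D$. In a unitary frame we write
\begin{equation}\label{LocalD}
D_f=\{f,\cdot\}-\im\,a(f),
\end{equation}
where $a$ is a matrix of vector fields. Then $D$ is unitary if and only
if $a$ is Hermitian, and flat if and only if
\begin{equation}\label{LocalFlat}
\{f,a(g)\}-\{g,a(f)\}-\im[a(f),a(g)]=a(\{f,g\}).
\end{equation}
A flat $D$ acts on $\End(E)$ by commutators and defines a differential
$d_D$ on $\X^\bullet(\End(E))$, with
\[
(d_Db)(f)=D_fb,\qquad (d_Dw)(f,g)=D_fw(g)-D_gw(f)-w(\{f,g\}).
\]
Its cohomology is denoted by $H^\bullet_D(\End(E))$. In the scalar case
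we write $d_\pi$, so that $d_\pi V=-\Lie_V\pi$ for a vector field $V$.

\subsection{Modules and bimodules}

We start from the following result of Bursztyn and Waldmann
\cite[Sects.~2.3, 3.1 and 3.2]{BW00}.

\begin{theorem}\label{BWThm}
Let $\star$ be a (Hermitian) star-product and $E$ a (Hermitian) vector
bundle. Then $\qE=\Gamma^\infty(E)[[\lambda]]$ has a right $\qA$-module
structure $\bullet$ deforming the classical one (and an $\qA$-valued
inner product $\qh$ deforming $h_0$). It is unique up to (isometric)
isomorphisms $\id+O(\lambda)$, and it is finitely generated and
projective. Its endomorphism algebra $\qB$ is a (Hermitian) deformation
of $\Gamma^\infty(\End(E))$. All these structures can be chosen
bidifferential. If $C_1$ is skew, one can arrange that
$s\bullet f=fs-\frac{\im\lambda}{2}D^0_fs+O(\lambda^2)$ for some
contravariant connection $D^0$.
\end{theorem}

\begin{definition}
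Let $1\le N\le\infty$. A \emph{$(\star',\star)$-quantization of order
$N$} of $(E,D)$ is a unital $(\qA',\qA)$-bimodule structure on
$\Gamma^\infty(E)[[\lambda]]$ modulo $\lambda^{N+1}$, such that both
actions are $\C[[\lambda]]$-bilinear, deform the classical action, and
satisfy
\[
f\bullet s-s\bullet f=\im\lambda D_fs+O(\lambda^2).
\]
It is \emph{Hermitian} if the right module has an inner product $\qh$
deforming $h_0$ with $\qh(f\bullet s,s')=\qh(s,\bar f\bullet s')$. If
$\star'=\star$ we speak of a \emph{$\star$-quantization}.
\end{definition}

Fix $\qE$ as in Theorem~\ref{BWThm} and put $R(f)s=s\bullet f$. Call a
$\C[[\lambda]]$-linear map $\phi:\qA\to\qB$ \emph{adapted} to $D$ if
\[
\Delta_f:=\phi(f)-R(f)=\im\lambda D_f+O(\lambda^2).
\]
An adapted map which is multiplicative modulo $\lambda^{N+1}$ defines a
$\star$-quantization of order $N$. It is automatically unital, since
$\phi(1)$ is an invertible idempotent modulo $\lambda^{N+1}$. The
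quantization is Hermitian if $\phi=\phi^\dagger$, where
$\phi^\dagger(f)=\phi(\bar f)^*$. Since $\qB$ commutes with $R$, and
$R$ reverses products, we have
\begin{gather}
[\phi(f),b]=\im\lambda D_fb+O(\lambda^2),\qquad b\in\qB,\label{Comm}\\
\Omega_\phi(f,g):=[\phi(f),\phi(g)]-\phi([f,g]_\star)
=[\Delta_f,\Delta_g]-\Delta_{[f,g]_\star}.\label{Omega}
\end{gather}
The coefficient of $\lambda^2$ on the right of (\ref{Omega}) is minus
the curvature of $D$.

\begin{lemma}\label{ExtLem}
Let $\phi$ be adapted, differential, and multiplicative modulo
$\lambda^k$, $k\ge2$. Then $\Omega_\phi=\lambda^k\omega+O(\lambda^{k+1})$
with $\omega\in\X^2(\End(E))$, and the following hold.
\begin{enumerate}
\item[(i)] If $\omega=0$, a differential correction in order
$\lambda^k$ makes $\phi$ multiplicative modulo $\lambda^{k+1}$.
\item[(ii)] If $k\ge3$, then $d_D\omega=0$. For $w\in\X^1(\End(E))$, the
map $\phi+\lambda^{k-1}w$ satisfies the same hypotheses, with $\omega$
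replaced by $\omega+\im\,d_Dw$.
\item[(iii)] If $\star$ is Hermitian and $D$ is unitary, then
$\phi^\dagger\equiv\phi$ modulo $\lambda^2$. If $\phi^\dagger\equiv\phi$
modulo $\lambda^r$, then $\frac12(\phi+\phi^\dagger)$ is multiplicative
modulo $\lambda^{\min(k,2r)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By associativity, the coefficient of $\lambda^k$ in
$\phi(f)\phi(g)-\phi(f\star g)$ is a Hochschild cocycle. Its skew part
is $\omega/2$, so (H) gives the first claim and (i).

The Jacobi identity shows that the cyclic sum of
$[\phi(f_1),\Omega_\phi(f_2,f_3)]-\Omega_\phi([f_1,f_2]_\star,f_3)$
vanishes. By (\ref{Comm}), its coefficient of $\lambda^{k+1}$ is
$\im\,d_D\omega$. The rest of (ii) follows from (\ref{Comm}), since $w$
is a derivation and $2k-2\ge k+1$.

For real $f$, the difference $\qh(\phi(f)s,s')-\qh(s,\phi(f)s')$ equals
\[
[f,\qh(s,s')]_\star-\im\lambda h_0(D_fs,s')-\im\lambda h_0(s,D_fs')
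+O(\lambda^2),
\]
which is $O(\lambda^2)$ by unitarity. Finally, $\phi^\dagger$ is also
multiplicative modulo $\lambda^k$. Modulo $\lambda^k$, the failure of
the mean to be multiplicative is therefore
$-\frac14(\phi-\phi^\dagger)(f)\,(\phi-\phi^\dagger)(g)$.
\end{proof}

\section{Bimodule quantization of Hermitian vector bundles}
\label{ExistSec}

\subsection{Quantization to third order}

\begin{theorem}\label{ThirdThm}
Let $\star$ be a (Hermitian) star-product on a Poisson manifold, and let
$D$ be a (unitary) contravariant connection on a (Hermitian) vector
bundle $E$.
\begin{enumerate}
\item[(i)] $(E,D)$ has a (Hermitian) $\star$-quantization of order $2$
if and only if $D$ is flat.
\item[(ii)] If $D$ is flat, $C_1$ is skew and $C_2$ is symmetric, then
$(E,D)$ has a (Hermitian) $\star$-quantization of order $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Necessity is \cite[Thm.~2]{Haw}: in a bimodule the right side of
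(\ref{Omega}) vanishes. Conversely, the Leibniz rules for $D$ show that
$R(f)+\im\lambda D_f$ commutes with $R$ and is multiplicative, both
modulo $\lambda^2$. As $\qE$ is projective, this operator is the
reduction of an element $\phi(f)\in\qB$. Since $\qB$ acts by
bidifferential operators, $\phi$ can be taken differential. If $D$ is
flat then $\omega=0$, and Lemma~\ref{ExtLem}(i) and (iii) apply.

(ii) Choose a first order differential operator $T$ on $E$ with
$[T,f]=-\frac{\im}{2}(D_f-D^0_f)$. After transporting the structures of
Theorem~\ref{BWThm} by $\id+\lambda T$, we have
\[
R(f)=f-\tfrac{\im\lambda}{2}D_f+\lambda^2R_2(f)+O(\lambda^3).
\]
For $f\in\A$ put $L(f)=R(f)+\im\lambda D_f$. Modulo $\lambda^3$, this is
$R(f)$ with $\lambda$ replaced by $-\lambda$. By the hypothesis on $C_1$
and $C_2$, the same substitution turns $g\star f$ into $f\star g$.
Hence $L$ is a left action modulo $\lambda^3$. Moreover
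$[f,g]_\star=\im\lambda\{f,g\}+O(\lambda^3)$, so
\begin{align*}
[L(f),R(g)]&=-R([f,g]_\star)+\im\lambda[D_f,R(g)]\\
&=\tfrac{\lambda^2}{2}\bigl([D_f,D_g]-D_{\{f,g\}}\bigr)+O(\lambda^3)
=O(\lambda^3).
\end{align*}
As before, $L$ is the reduction modulo $\lambda^3$ of a differential map
$\phi:\qA\to\qB$. Now $\Delta_f=\im\lambda D_f+O(\lambda^3)$ has no term
of order $\lambda^2$, so (\ref{Omega}) gives $\Omega_\phi=O(\lambda^4)$.
By Lemma~\ref{ExtLem}(i) we can make $\phi$ multiplicative modulo
$\lambda^4$. In the Hermitian case we then apply
Lemma~\ref{ExtLem}(iii) with $k=4$ and $r=2$.
\end{proof}

The hypothesis in (ii) holds for all star-products of Weyl type, in
particular for Kontsevich's. It cannot simply be dropped. If $\pi=0$ and
$[f,g]_\star=\lambda^2\rho(f,g)+O(\lambda^3)$, the trivial line bundle
with $a=V$ has a $\star$-quantization of order $3$ only if
$\Lie_V\rho=0$.

\subsection{Quantization to all orders}

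\begin{theorem}\label{CohomThm}
Let $\star$ be any (Hermitian) star-product and $(E,D)$ a (Hermitian)
Poisson vector bundle. If $H^2_D(\End(E))=0$, there is a (Hermitian)
$\star$-quantization of infinite order. If $H^1_D(\End(E))=0$, any two
are isomorphic by a map $\id+O(\lambda)$ (which is isometric).
\end{theorem}
\begin{proof}
Start with Theorem~\ref{ThirdThm}(i). For $k\ge3$, parts (ii) and (i) of
Lemma~\ref{ExtLem} improve multiplicativity from $\lambda^k$ to
$\lambda^{k+1}$, changing $\phi$ only in orders $\ge k-1$. Part (iii),
with $r=k-1$, restores $\phi=\phi^\dagger$. This proves existence.

By Theorem~\ref{BWThm}, two quantizations are given by adapted
homomorphisms $\phi,\phi'$ into the same $\qB$. Suppose that
$\phi'-\phi=\lambda^kw+O(\lambda^{k+1})$, where $k\ge2$. Then $w$ is a
derivation, and $\Omega_\phi=\Omega_{\phi'}=0$ gives $d_Dw=0$. Write
$w=d_Db$; in the Hermitian case we can take $b=b^*$. By (\ref{Comm}),
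conjugating $\phi$ by $\exp(\im\lambda^{k-1}b)\in\qB$ removes $w$. These
conjugations converge $\lambda$-adically.
\end{proof}

For example, both groups vanish for every $(E,D)$ if $M$ is integrated
by a proper groupoid with $2$-connected source fibers \cite{Cra}. This
is the case for the dual of a compact semisimple Lie algebra.

The next criterion uses two properties of a star-product, which are
sheaf versions of conditions considered in \cite{BW04}. All maps in them
are $\C$-linear maps of sheaves.
\begin{itemize}
\item[(K1)] There are maps $f\mapsto\hat f=f+O(\lambda)$ on functions,
and $V\mapsto\hat V=V+O(\lambda)$ from Poisson vector fields to
derivations of $\star$, with $\hat1=1$ and
$\widehat{X_f}=\frac1{\im\lambda}\ad_\star\hat f$.
\item[(K2)] There is a unital algebra homomorphism
$\varrho=\id+O(\lambda)$ from the Casimir functions to the center of
$\star$.
\end{itemize}
Kontsevich's star-product, which can be taken Hermitian, has both. The
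maps in (K1) are the tangent map of the formality morphism
\cite{Kon,Dol} in degrees $0$ and $1$. For (K2), see \cite[Sect.~8]{Kon}
and \cite{CFT}.

If $\star$ is Hermitian, we may assume that all these maps commute with
complex conjugation. In (K1) we average them with their conjugates. In
(K2), $\varrho$ identifies formal series of Casimir functions with the
center, and we replace it by
$\varrho\circ(\varrho^{-1}\varrho^\dagger)^{1/2}$.

Call a Hermitian Poisson vector bundle \emph{locally scalar} if near
each point it has a unitary frame in which $a$ is a vector field times
the identity matrix. Line bundles are locally scalar.

\begin{theorem}\label{ScalarThm}
Let $\star$ be Hermitian and satisfy (K1) and (K2). Let $(E,D)$ be
locally scalar, or the direct image of a locally scalar bundle under a
finite covering of $M$. Then $(E,D)$ has a Hermitian
$\star$-quantization of infinite order.
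\end{theorem}
\begin{proof}
The star-product and the maps in (K1), (K2) lift to any covering. A
quantization upstairs gives one downstairs, with $\qh$ summed over the
fibers. So let $E$ be locally scalar of rank $n$. Choose a good cover
with unitary frames in which $a=V_i$; each $V_i$ is a real Poisson
vector field. The transition matrices satisfy
$\{f,g_{ij}\}=\im(V_i-V_j)(f)\,g_{ij}$. Write
$\det g_{ij}=e^{\im nf_{ij}}$ with $f_{ij}$ real. Then
$V_i-V_j=-X_{f_{ij}}$, and $k_{ij}=e^{-\im f_{ij}}g_{ij}$ has Casimir
entries. Moreover $c_{ijl}=f_{ij}+f_{jl}-f_{il}$ is constant, and
$k_{ij}k_{jl}=e^{-\im c_{ijl}}k_{il}$.

Consider the $^*$-automorphisms $\Phi_i^r=\exp(r\lambda\hat V_i)$,
$r\in\R$. We have $\lambda(\hat V_i-\hat V_j)=\im\ad_\star\hat f_{ij}$.
Solve, order by order in $\lambda$,
\[
\tfrac{d}{dr}w_{ij}=\im\,w_{ij}\star\Phi_j^r(\hat f_{ij}),\qquad
w_{ij}(0)=1.
\]
The solution $w_{ij}(r)=e^{\im rf_{ij}}+O(\lambda)$ is unitary, and
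\[
\Phi_i^r(f)=w_{ij}\star\Phi_j^r(f)\star w_{ij}^{-1},\qquad
w_{ij}\star w_{jl}=e^{\im rc_{ijl}}w_{il}.
\]
Indeed, in each of these identities the two sides solve the same initial
value problem; for the second one, use the first.

Hence $\hat g_{ij}=w_{ij}(1)\star\varrho(k_{ij})$ is a unitary cocycle
deforming $g_{ij}$, and
$\Phi_i^1(f)\star\hat g_{ij}=\hat g_{ij}\star\Phi_j^1(f)$. On families
$(s_i)$ with $s_i=\hat g_{ij}\star s_j$, put
\[
(f\bullet s\bullet f')_i=\Phi_i^1(f)\star s_i\star f',\qquad
\qh(s,s')=s_i^*\star s_i'.
\]
Given a partition of unity $(\chi_j)$, the map
$s\mapsto(\sum_j\hat g_{ij}\star(\chi_js_j))_i$ identifies
$\Gamma^\infty(E)[[\lambda]]$ with this space. Finally,
$(f\bullet s-s\bullet f)_i=\lambda V_i(f)s_i+\im\lambda\{f,s_i\}
+O(\lambda^2)$, as required by (\ref{LocalD}).
\end{proof}

\begin{corollary}\label{DenseCor}
Let $\star$ be as in Theorem~\ref{ScalarThm}. Every Hermitian Poisson
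vector bundle has a Hermitian $\star$-quantization of infinite order
over an open dense subset of $M$.
\end{corollary}
\begin{proof}
Where $\pi$ has locally constant rank, take Darboux coordinates
$(q,p,c)$ with Casimirs $c^j$. The $D_{c^j}$ are skew-Hermitian bundle
endomorphisms commuting with all $D_f$. The number of their distinct
joint eigenvalues is independent of the coordinates. It is bounded and
lower semicontinuous, as is the rank of $\pi$, so both are locally
constant on an open dense set. There the joint eigenspaces form a
$D$-invariant bundle over a finite covering, with direct image $E$. On
this bundle the $D_{c^j}$ are scalar, while the $D_q$ and $D_p$ define a
flat unitary connection along the leaves. In a leafwise parallel frame,
$a$ is scalar.
\end{proof}

\section{A Poisson vector bundle which cannot be quantized}
\label{ExampleSec}

We now show that the order $3$ in Theorem~\ref{ThirdThm} is optimal,
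and that Corollary~\ref{DenseCor} does not extend to all of $M$.

\begin{theorem}\label{MainThm}
On $\R^2\times S^1\times\R$, and also on $S^2\times S^1\times S^1$,
there are a Poisson structure and a flat unitary contravariant
connection $D$ on the trivial Hermitian bundle $E$ of rank $8$ with the
following property. For every pair of star-products $\star',\star$, the
bundle $(E,D)$ has no $(\star',\star)$-quantization of order $4$,
Hermitian or not.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The Poisson manifold}

Let $I$ be an open interval containing $0$. On $M=\R^2\times S^1\times
I$, with coordinates $(x,\theta,t)$ and $\theta\in\R/2\pi\Z$, put
\[
\xi=x^1\partial_1+x^2\partial_2,\qquad \pi=\partial_\theta\wedge\xi .
\]
Thus $\{\theta,x^j\}=x^j$ and $t$ is a Casimir. We identify
$2\times2$ matrices with linear vector fields on $\R^2$, so that $\xi$
is the identity matrix. Let $\K$ be the space of multivector fields
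annihilated by $\Lie_\xi$ and $\Lie_{\partial_\theta}$. It is generated
over $C^\infty(I)$ by $\partial_\theta$, $\partial_t$ and
$\mathfrak{gl}_2$.

\begin{lemma}\label{CohomLem}
The differential $d_\pi$ vanishes on $\K$, and $\K$ maps isomorphically
onto the Poisson cohomology. For real $\beta\ne0$, the operator
$\Lie_\xi-\im\beta$ is bijective on multivector fields.
\end{lemma}
\begin{proof}
Let $m_s$ be the scaling $x\mapsto sx$. By Taylor's formula, every
multivector field is uniquely $P_{-2}+P_{-1}+P_0+P_+$, where
$\Lie_\xi P_j=jP_j$ and $m_s^*P_+=O(s)$ as $s\to0$. This decomposition
is preserved by $d_\pi$. On the last summand, $\Lie_\xi-\im\beta$ has
the inverse $P\mapsto\int_0^1s^{-\im\beta}m_s^*P\,ds/s$ for every real
$\beta$. This proves the second claim.

Since $\Lie_\xi=d_\pi\iota_{d\theta}+\iota_{d\theta}d_\pi$, only the
summand of weight $0$ contributes to cohomology. There
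$d_\pi P=\pm\xi\wedge\Lie_{\partial_\theta}P$. This summand is the
direct sum of $\K$ and the fields with zero mean over $\theta$. On the
latter, $\Lie_{\partial_\theta}$ is bijective. Multiplication by $\xi$
is acyclic there, because the bivector fields of weight $0$ on $\R^2$
form the space $\xi\wedge\mathfrak{sl}_2$, and
$0\to\C\to\mathfrak{gl}_2\to\xi\wedge\mathfrak{sl}_2\to0$ is exact.
\end{proof}

\subsection{The connection}

The symmetric matrices
\[
\sigma=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\sigma'=\frac1{\sqrt2}\begin{pmatrix}-1&1\\1&1\end{pmatrix}
\]
anticommute and have square $1$. Put
\[
Z_1=0,\quad Z_2=3\sigma,\quad Z_3=-3\sigma,\quad Z_4=4\sigma',\quad
Z_5=-4\sigma'.
\]
These are the center and the vertices of a rhombus. For
$\alpha\ne\beta$, the matrix $Z_\beta-Z_\alpha$ has eigenvalues
$\pm m_{\alpha\beta}$, where
\[
m_{12}=m_{13}=3,\quad m_{14}=m_{15}=4,\quad m_{23}=6,\quad m_{45}=8,
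\]
and the four remaining $m_{\alpha\beta}$ equal $5$.

Fix an ordered pair $(\alpha,\beta)$ and let $m=m_{\alpha\beta}$. Choose
an orthonormal basis $y,y^\perp$ of $\R^2$ with $(Z_\beta-Z_\alpha)y=my$.
Then $(Z_\beta+m-Z_\alpha)x=2m\langle y,x\rangle y$. Put
$\ell(x)=\langle y+y^\perp,x\rangle$. For $\tau\in\R$ and
$\delta\in\R^5$ with $\delta_\alpha=\delta_\beta$, we define a pair
$A=(A^1,A^2)$ of Hermitian $5\times5$ matrices, linear in $x$, by the
$\C^2$-valued entries
\begin{equation}\label{ADef}
A_{\gamma\gamma}=(Z_\gamma+\delta_\gamma)x,\qquad
A_{\beta\alpha}=\overline{A_{\alpha\beta}}=\tau e^{\im m\theta}\ell(x)\,y.
\end{equation}
All other entries are zero. For fixed $x$, consider the operators
\[
\D^j=A^j-\im x^j\partial_\theta\quad\text{on } C^\infty(S^1,\C^5).
\]
Replace the basis vector $e_\beta$ by $e^{\im m\theta}e_\beta$. In this
\emph{rotating frame}, $\D^j=\tilde A^j-\im x^j\partial_\theta$, where
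$\tilde A$ is independent of $\theta$ and block diagonal. It has three
blocks $(Z_\gamma+\delta_\gamma)x$ of size one, and the block
\begin{equation}\label{Block}
(Z_\alpha+\delta_\alpha)x+y\,H(x),\qquad
H(x)=\begin{pmatrix}0&\tau\ell(x)\\ \tau\ell(x)&2m\langle y,x\rangle
\end{pmatrix}.
\end{equation}
In particular $[\D^1,\D^2]=0$.

Call $(\tau,\delta)$ \emph{non-resonant} if $\tau\neq0$ and the
following holds for all $n\in\Z$ and all blocks $F,F'$, except when
$n=0$ and $F=F'$: for $x\in\C^2\setminus\{0\}$ and joint eigenvalues
$z,z'\in\C^2$ of $\tilde A(x)$ on $F,F'$, one has $nx+z-z'\ne0$.

\begin{lemma}
There are arbitrarily small non-resonant $(\tau,\delta)$.
\end{lemma}
\begin{proof}
If $F=F'$ and $n\ne0$, a resonance can occur only in the block
(\ref{Block}), with $x$ proportional to $y$. It then requires
$n^2=4(m^2+\tau^2)$, which fails for small $\tau\ne0$. Fix such a $\tau$
and let $F\ne F'$. At $\delta=0$, consider the set of $\kappa\in\C$ for
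which $\kappa x+z-z'=0$ has a solution $x\neq0$. It is the projection of
a closed subvariety of $\mathbb P^1\times\C$, so it is Zariski closed.
It is bounded, since $|z|,|z'|\le\mathrm{const}\,|x|$. Hence it is
finite. It remains to choose each $\delta_F-\delta_{F'}$ outside the
integer translates of a finite set.
\end{proof}

Choose a sequence of ordered pairs $(\alpha_\nu,\beta_\nu)$ in which
each of the twenty pairs occurs infinitely often. Choose points
$t_\nu\downarrow0$ and real bump functions $\chi_\nu$ with
$\chi_\nu(t_\nu)=1$, whose supports are disjoint, lie in $t>0$, and
shrink to $0$. On the support of $\chi_\nu$, define $A$ by (\ref{ADef})
for the pair $(\alpha_\nu,\beta_\nu)$ and the parameters
$\chi_\nu(t)(\tau_\nu,\delta_\nu)$. For all other $t$, put
$A=\mathrm{diag}(Z_\gamma x)$. We take $(\tau_\nu,\delta_\nu)$
non-resonant and tending to zero so fast that $A$ is smooth on $M$.

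Let $J_+$ and $J_-$ be the upper and lower elementary nilpotent
$2\times2$ matrices. On $\C^8=\C\oplus\C\oplus\C\oplus\C^5$, define $D$
by (\ref{LocalD}) with $a=a_0\oplus a_1\oplus a_2\oplus a_3$, where
\[
a_0=0,\quad a_1=\partial_\theta+J_-,\quad a_2=2\partial_\theta+tJ_+,\quad
a_3=3\partial_\theta+A^1\partial_1+A^2\partial_2 .
\]
This connection is unitary. The first three summands are flat because
$a_b\in\K$ for $b\le2$. For $a_3$ we check (\ref{LocalFlat}) on
coordinates. For $(x^1,x^2)$ it says that $[\D^1,\D^2]=0$. For
$(\theta,x^j)$ it says that $\xi A^j=A^j$. For pairs containing $t$ it
is trivial.

\subsection{Reduction to a standard star-product}

The three line bundles serve to control the star-products. For
$\eta\in1+\lambda C^\infty(I)[[\lambda]]$, consider the star-product
\[
f\star_\eta g=\sum_{r\ge0}\frac{(-\im\lambda\eta)^r}{r!}\,
(\xi^rf)(\partial_\theta^rg).
\]

\begin{proposition}\label{ReductionProp}
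Suppose that $(E,D)$ has a $(\star',\star)$-quantization of order $4$.
Then there are $\eta$ and a $\C[[\lambda]]$-linear map
$\phi:\A[[\lambda]]\to M_5(\A)[[\lambda]]$ with
$\phi(f)=f+\lambda a_3(f)+O(\lambda^2)$, which is multiplicative modulo
$\lambda^5$ for $\star_\eta$ on both sides.
\end{proposition}
\begin{proof}
\emph{Step 1: splitting.} The constant sections form a basis of the
right module. So the left action is a map $\phi:\qA'\to M_8(\qA)$,
multiplicative modulo $\lambda^5$, with
$\phi(f)=f+\lambda a(f)+\lambda^2\phi_2(f)+\cdots$.

Let $w$ be the component of $\phi_2$ in position $(b,b')$, where
$b\ne b'$ label two of the four summands. Multiplicativity in order
$\lambda^2$ shows that $w$ is a derivation. The commutator relation in
order $\lambda^3$ gives $d_Dw=0$. As $a_b(d\theta)=b$, every closed $w$
in this position satisfies
\[
\bigl(\Lie_\xi-\im(b-b')\bigr)w=d_D\bigl(w(d\theta)\bigr).
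\]
Applied to exact $w$, this shows that $\Lie_\xi-\im(b-b')$ commutes with
$d_D$ on functions. By Lemma~\ref{CohomLem}, $w$ is exact. So the
off-diagonal part of $\phi_2$ is $d_Dg$ for some $g$, and conjugating
$\phi$ by $1-\im\lambda g$ removes it.

The off-diagonal part of $\phi$ is now $O(\lambda^3)$. Hence each
diagonal block $\phi^{(b)}=\id+\lambda a_b+\cdots$ is multiplicative
modulo $\lambda^5$. Composing with the inverse of
$\phi^{(0)}=\id+O(\lambda^2)$, we may assume that $\star'=\star$.

\emph{Step 2: normal form of $\star$.} Changing $\star$ by an
equivalence conjugates the $\phi^{(b)}$ and preserves their first order
terms. It suffices to achieve $\star\equiv\star_\eta$ modulo
$\lambda^4$. Indeed, since $\phi^{(3)}\equiv\id$ modulo $\lambda$, the
term of order $\lambda^4$ of the product cancels from the condition of
multiplicativity modulo $\lambda^5$.

By (H) we may assume that $\star\equiv\star_1$ modulo $\lambda^2$.
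Suppose that $\star\equiv\star_\eta$ modulo $\lambda^k$, where
$k\in\{2,3\}$. By (H) again, we may assume that
$\star=\star_\eta+\lambda^k\rho+O(\lambda^{k+1})$ for a bivector field
$\rho$. The Jacobi identity in order $\lambda^{k+1}$ gives
$d_\pi\rho=0$. We claim that, for $V=a_1$ and $V=a_2$,
\begin{equation}\label{Invariance}
\Lie_V\rho\in C^\infty(I)\,\pi+\mathrm{im}\,d_\pi .
\end{equation}

Let $\psi=\id+\lambda V+\cdots$ be the corresponding block, and let
$\Omega^\eta_\psi$ be its commutator defect, as in (\ref{Omega}), with
respect to $\star_\eta$. Since $\psi$ is $\star$-multiplicative modulo
$\lambda^5$, it is $\star_\eta$-multiplicative modulo $\lambda^{k+1}$,
and
\[
\Omega^\eta_\psi=2\lambda^{k+1}\Lie_V\rho+O(\lambda^{k+2}).
\]
We construct a map $\psi_0\equiv\psi$ modulo $\lambda^k$ which is also
$\star_\eta$-multiplicative modulo $\lambda^{k+1}$, and for which
$\Omega^\eta_{\psi_0}\in\lambda^{k+1}C^\infty(I)\pi+O(\lambda^{k+2})$.

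The field $V$ is a derivation of $\star_\eta$, so for $k=2$ we take
$\psi_0=e^{\lambda V}$. For $k=3$, write
$e^{-\lambda V}\psi=\id+\lambda^2W+\cdots$. Multiplicativity modulo
$\lambda^4$ shows that $W$ is a Poisson vector field. Thus $W=X_f+W_0$
with $W_0\in\K$, and we take
\[
\psi_0=e^{\lambda V}\circ\exp(-\im\lambda\ad\nolimits_{\star_\eta}f)
\circ e^{\lambda^2W_0}.
\]
The first two factors are automorphisms of $\star_\eta$. The last one
carries $\star_\eta$ to $\star_{\eta'}$, where
$\eta'=e^{\lambda^2W_0}\eta\equiv\eta$ modulo $\lambda^3$. So $\psi_0$
has the required properties.

Now $\psi-\psi_0=\lambda^kW'+\cdots$, where $W'$ is a derivation, and
$\Omega^\eta_\psi-\Omega^\eta_{\psi_0}=\im\lambda^{k+1}d_\pi W'
+O(\lambda^{k+2})$. This proves (\ref{Invariance}).

By Lemma~\ref{CohomLem}, $\rho$ is cohomologous to a unique
\[
\rho_0=\partial_\theta\wedge Y_1+\partial_t\wedge Y_2+\xi\wedge Y_3
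+c\,\partial_t\wedge\partial_\theta ,
\]
where $Y_1,Y_2\in\mathfrak{gl}_2$, $Y_3\in\mathfrak{sl}_2$ and $c\in\C$
depend on $t$. For $V=b\,\partial_\theta+Z(t)$ with $Z$ traceless,
\[
\Lie_V\rho_0=\partial_\theta\wedge([Z,Y_1]+c\dot Z)
+\partial_t\wedge[Z,Y_2]+\xi\wedge[Z,Y_3]-\dot Z\wedge Y_2 .
\]
For $Z=J_-$ and $Z=tJ_+$, this element of $\K$ lies in
$C^\infty(I)\pi$ by (\ref{Invariance}). It therefore vanishes, because
$[Z,Y_1]+c\dot Z$ is traceless. Let $t\ne0$. Then $Y_2$ commutes with
$J_\pm$, so $Y_2=c'\xi$. Both $(Y_1,c)$ and $(Y_3,c')$ now solve the
system
\[
[J_-,Y]=0,\qquad t[J_+,Y]+\kappa J_+=0
\]
for $(Y,\kappa)$. The first equation makes the traceless part of $Y$ a
multiple of $J_-$. The second then forces this part and $\kappa$ to
vanish. By continuity, $\rho_0\in C^\infty(I)\pi$.

We absorb $\rho_0$ by changing $\eta$ in order $\lambda^{k-1}$. We
remove the exact part of $\rho$ by an equivalence
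$\exp(\lambda^{k-1}\zeta)$, where $\zeta$ is a vector field. The
remaining difference in order $\lambda^k$ is symmetric, and (H) removes
it. Hence $\star\equiv\star_\eta$ modulo $\lambda^{k+1}$, which
completes the induction.
\end{proof}

\subsection{The obstruction}

Assume that $\phi$ as in Proposition~\ref{ReductionProp} exists. Put
$q=e^{\lambda\eta}$, $u=e^{\im\theta}$ and
$S=\exp(-\im\lambda\eta\,\partial_\theta)$, so that $Su^n=q^nu^n$. For
$\star=\star_\eta$ we have
\[
x^1\star x^2=x^2\star x^1,\qquad x^j\star u=q\star u\star x^j .
\]
The product respects the degree in $x$ of Taylor expansions. It is
pointwise along $x=0$, and $f\star g=f\,S(g)$ when $f$ is linear in $x$.

Apply $\phi$ to the second relation and restrict to $x=0$. There
$\phi(u)$ is scalar modulo $\lambda^2$, and
$\phi(q)=1+\lambda+O(\lambda^2)$. If $\lambda^rY$ is the leading term of
$\phi(x^j)|_{x=0}$ and $r\le3$, the relation in order $\lambda^{r+1}$
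reads $uY=0$. So $\phi(x^j)|_{x=0}=O(\lambda^4)$.

Let $X^j$ be the part of $\phi(x^j)$ which is linear in $x$. The
quadratic part of $\phi(x^j)$ is $O(\lambda)$. So the quadratic part of
the first relation gives $X^1S(X^2)\equiv X^2S(X^1)$ modulo $\lambda^5$.
In other words, for fixed $x$ and $t$, the operators
\begin{equation}\label{TDef}
T^j=X^jS=x^j+\lambda\D^j+O(\lambda^2)
\end{equation}
on $C^\infty(S^1,\C^5)[[\lambda]]$ commute modulo $\lambda^5$.

\begin{lemma}\label{NormalLem}
Let $t=t_\nu$, and use the rotating frame. There is a matrix
$G=1+O(\lambda)$, depending on $\theta$ but not on $x$, such that
$GT^jG^{-1}\equiv\tilde X^jS$ modulo $\lambda^4$, where $\tilde X^j$ is
linear in $x$, independent of $\theta$, and block diagonal. Modulo
$\lambda^4$, the traceless part of the $2\times2$ block of $\tilde X^j$
is $\lambda\hat y^j\hat H(x)$. Here $\hat y\in\C[[\lambda]]^2$ is
independent of $x$, and $\hat H$ deforms the traceless part $H_0$ of
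$H$.
\end{lemma}
\begin{proof}
The change of frame and the conjugations preserve the form
(\ref{TDef}). Call a matrix \emph{reduced} if it is block diagonal and
independent of $\theta$. Suppose that the coefficients of $X^j$ of order
less than $r$ are reduced, where $r\in\{2,3\}$. Let $Y^j$ be the
coefficient of order $r$ minus the $\theta$-average of its block
diagonal part. The non-reduced part of $[T^1,T^2]$ in order
$\lambda^{r+1}$ gives $[\D^1,Y^2]=[\D^2,Y^1]$. On the component in
Fourier mode $n$ and block position $(F,F')$, this reads
\[
K^1(x)Y^2(x)=K^2(x)Y^1(x),\qquad K^j(x)=nx^j+\ad\tilde A^j(x).
\]
This is a polynomial identity, so it holds for complex $x$. By
non-resonance, the commuting operators $K^1(x),K^2(x)$ do not have the
joint eigenvalue $0$ when $x\ne0$. Their Koszul complex is therefore
exact, and $Y^j(x)=K^j(x)g(x)$ for a unique $g(x)$. The function $g$ is
holomorphic and homogeneous of degree $0$ on $\C^2\setminus\{0\}$, hence
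constant.

Evaluating at $x=(1,0)$ bounds $g$ by
$\mathrm{const}\,|Y^1(1,0)|/|n|$ for large $|n|$. So the components sum
to a smooth matrix $g(\theta)$ with $Y^j=[\D^j,g]$. Conjugation by
$1+\lambda^{r-1}g$ removes $Y^j$ and leaves the lower orders unchanged.

After these two steps, $\tilde X^1$ and $\tilde X^2$ commute modulo
$\lambda^5$, since terms of order $\lambda^4$ do not affect the
commutator modulo $\lambda^5$. Let $\lambda P^j$ be the traceless parts
of their $2\times2$ blocks. Then $[P^1,P^2]=O(\lambda^3)$ and
$P^j=y^jH_0+O(\lambda)$. Take components with respect to the basis
$y,y^\perp$, so that $P^1=H_0+O(\lambda)$ and $P^2=O(\lambda)$.

Suppose that $P^2-\kappa P^1=\lambda^rQ+\cdots$ with
$\kappa\in\C[[\lambda]]$ and $r\le2$. Then $[H_0(x),Q(x)]=0$. As
$\tau_\nu\ne0$, the matrix $H_0(x)$ is nonzero for every
$x\in\C^2\setminus\{0\}$, so its centralizer in $\mathfrak{sl}_2$ is its
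span. Hence $Q(x)=c(x)H_0(x)$, where $c$ is holomorphic of degree $0$
and thus constant. By induction, $P^2\equiv\kappa P^1$ modulo
$\lambda^3$ for some $\kappa$.
\end{proof}

We have no control over $G$ as $\nu\to\infty$, so we pass to the limit
through eigenvalues. From now on $q$, without an argument, denotes its
value at $t=0$.

\begin{lemma}\label{LimitLem}
There are $g_\gamma=1+\lambda Z_\gamma+O(\lambda^2)\in
M_2(\C[[\lambda]])$, $\gamma=1,\dots,5$, such that
\[
\det\bigl(g_\alpha-q^{m_{\alpha\beta}}g_\beta\bigr)=O(\lambda^5)
\qquad\text{for all }\alpha\ne\beta .
\]
\end{lemma}
\begin{proof}
Call $x\in\R^2$ \emph{generic} if, for $j=1,2$, we have $x^j\ne0$ and
the five numbers $(Z_\gamma x)^j/x^j$ are distinct modulo $\Z$. The
$Z_\gamma$ have pairwise distinct off-diagonal entries, so this excludes
only countably many lines. Fix two linearly independent generic points
$x,x'$. What we say about $x$ applies to $x'$ as well.

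The operator $\D^j$ is elliptic and self-adjoint on the circle. At $t=0$
its eigenvalues are the numbers $((Z_\gamma+n)x)^j$, and they are
simple. Fix $\gamma$ and $n$. For $t$ near $0$, $\D^j$ has exactly one
eigenvalue near this one, and it is simple. It is the constant term of a
unique formal eigenvalue of $(T^j-x^j)/\lambda$. Each coefficient of the
latter is given by the Rayleigh--Schr\"odinger formulas \cite{Kato}, as
a finite expression in the eigenprojection, the reduced resolvent, and
differential operators whose coefficients are smooth in $(\theta,t)$.
It is therefore continuous in $t$. Let $z_{\gamma,n}(x,t)\in
\C[[\lambda]]^2$ be the pair of corresponding eigenvalues of $T^1$ and
$T^2$. Modulo $\lambda^4$, it depends only on the $T^j$ modulo
$\lambda^4$, and it is unchanged by conjugation.

For large $\nu$ we read off these eigenvalues from
Lemma~\ref{NormalLem}. If $\gamma\notin\{\alpha_\nu,\beta_\nu\}$, the
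block of $\tilde X$ belonging to $\gamma$ is $g_{\gamma,\nu}x$ for a
matrix $g_{\gamma,\nu}$, and
\[
z_{\gamma,n}(x,t_\nu)\equiv q(t_\nu)^n\,g_{\gamma,\nu}\,x
\pmod{\lambda^4}.
\]
This case occurs for infinitely many $\nu$. Taking $n=0$ and using both
$x$ and $x'$, we see that along these $\nu$ the matrices
$g_{\gamma,\nu}$ converge coefficientwise modulo $\lambda^4$. Their limit
$g_\gamma=1+\lambda Z_\gamma+\cdots$ satisfies
$z_{\gamma,n}(x,0)\equiv q^ng_\gamma x$ modulo $\lambda^4$, for all $n$.

Now let $(\alpha_\nu,\beta_\nu)=(\alpha,\beta)$ and
$m=m_{\alpha\beta}$. The joint eigenvalues of (\ref{Block}) tend to
$Z_\alpha x$ and $(Z_\beta+m)x$ as $\nu\to\infty$. Since $H_0(x)$ has
distinct eigenvalues, $\hat H(x)$ is diagonalizable over
$\C[[\lambda]]$. Hence, modulo $\lambda^4$, the joint eigenvalues of the
$2\times2$ block of $\tilde X(x)$ are $z_{\alpha,0}(x,t_\nu)$ and
$z_{\beta,m}(x,t_\nu)$. By Lemma~\ref{NormalLem}, their difference is a
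multiple of $\lambda\hat y$ modulo $\lambda^4$, with the same $\hat y$
for $x$ and $x'$. Therefore
\[
(z_{\alpha,0}-z_{\beta,m})(x,t_\nu)\wedge
(z_{\alpha,0}-z_{\beta,m})(x',t_\nu)=O(\lambda^5).
\]
Let $\nu\to\infty$. Both factors are $O(\lambda)$, so it suffices to know
their limits modulo $\lambda^4$. We obtain
$\det(g_\alpha-q^mg_\beta)\;x\wedge x'=O(\lambda^5)$.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{MainThm}:}
We show that the matrices of Lemma~\ref{LimitLem} cannot exist. Let
$m=m_{\alpha\beta}$. The matrix $g_\beta^{-1}g_\alpha$ has two
eigenvalues $1\pm m\lambda+O(\lambda^2)$ in $\C[[\lambda]]$. By the
lemma, applied to $(\alpha,\beta)$ and to $(\beta,\alpha)$, they equal
$q^{\pm m}$ modulo $\lambda^4$. Put
\[
\hat g_\gamma=g_\gamma/\sqrt{\det g_\gamma}
=1+\lambda Z_\gamma+O(\lambda^2).
\]
Then $\hat g_\beta^{-1}\hat g_\alpha$ has eigenvalues $\zeta^{\pm1}$
with $\zeta\equiv q^m$ modulo $\lambda^4$. As $\zeta\equiv1$ modulo
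$\lambda$, this determines $\zeta+\zeta^{-1}$ modulo $\lambda^5$.

Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form on
$2\times2$ matrices with $\langle g,g\rangle=\det g$. If $\det g=1$,
then $\langle g,g'\rangle=\frac12\tr(g^{-1}g')$. With
$\mu=\log q=\lambda+O(\lambda^2)$ and $m_{\alpha\alpha}=0$, we have
shown that
\begin{equation}\label{Gram}
\langle\hat g_\alpha,\hat g_\beta\rangle\equiv\cosh(m_{\alpha\beta}\mu)
\pmod{\lambda^5}.
\end{equation}
Consider the matrices
\[
v=\hat g_2+\hat g_3-2\cosh(3\mu)\,\hat g_1,\qquad
v'=\hat g_4+\hat g_5-2\cosh(4\mu)\,\hat g_1 .
\]
Both are $O(\lambda^2)$. By (\ref{Gram}), modulo $\lambda^5$,
\begin{align*}
\langle v,\hat g_1\rangle&\equiv0,\\
\langle v,\hat g_2\rangle\equiv\langle v,\hat g_3\rangle
&\equiv1+\cosh6\mu-2\cosh^23\mu=0,\\
\langle v,\hat g_4\rangle\equiv\langle v,\hat g_5\rangle
&\equiv2\cosh5\mu-2\cosh3\mu\cosh4\mu\equiv-48\lambda^4 .
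\end{align*}
Hence $\langle v,v\rangle\equiv0$ and
$\langle v,v'\rangle\equiv-96\lambda^4$.

Write $v=\lambda^2v_2+\cdots$. Pairing $v$ with $\hat g_1$,
$\hat g_2-\hat g_1$ and $\hat g_4-\hat g_1$ shows that $v_2$ is
orthogonal to $1$, $\sigma$ and $\sigma'$. So $v_2$ is a multiple of
$\sigma\sigma'$, which has determinant $1$. Since
$\langle v_2,v_2\rangle=0$, it follows that $v_2=0$. But then
$\langle v,v'\rangle=O(\lambda^5)$, a contradiction. This proves the
theorem on $\R^2\times S^1\times I$, for every $I$.

For the compact example, let $GL_2(\R)\times\{1\}\subset GL_3(\R)$ act
on the sphere of rays in $\R^3$. Each open hemisphere is a copy of
$\R^2$ with the linear action. So all linear vector fields extend to
$S^2$, and with them $\pi$ and $a$. Replace $t$ by $\sin t$ to obtain
data on $S^2\times S^1\times S^1$. The connection is flat by density,
and an open subset carries the example above.

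It remains to see that a quantization of order $4$ restricts to open
subsets, i.e.\ that the map $\phi$ describing its left action is local.
Let $p\notin\operatorname{supp}f$. Choose $\chi$ equal to $1$ near
$\operatorname{supp}f$ and equal to $0$ near $p$. Then $f=f\star'\chi$,
and $\phi(\chi)=O(\lambda)$ near $p$. So
$\phi(f)\equiv\phi(f)\star\phi(\chi)^{\star5}\equiv0$ modulo $\lambda^5$
near $p$.
\hspace*{\fill}$\square$

\end{document}
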